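# Quasi-linear Allen–Cahn equations with dynamic boundary conditions: arbitrary convex potentials and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi, Nakayashiki and Shirakawa proved well-posedness of a singular Allen–Cahn system with dynamic boundary conditions, and continuity of its solutions in the surface diffusion coefficient $\varepsilon^2$. They assumed that the bulk and boundary graphs have the same domain and comparable growth. We treat arbitrary pairs of convex potentials. We give a necessary and sufficient condition for solvability, which involves only the endpoints of the two domains. When it fails, we identify the missing boundary reaction. All terms of the boundary equation are bounded in $L^2$, uniformly in $\varepsilon\ge0$ and in the potentials. For boundary forcing in $L^2(0,T;H^s)$, $0\le s\le\frac12$, we prove convergence at the rate $\varepsilon^{1+2s}$ and show that this exponent is optimal.

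## 1. Introduction and results

Let $\Omega\subset\mathbb R^N$ be a bounded domain with smooth boundary $\Gamma$ and outer normal $n$. If $N=1$, tangential operators are zero. Fix $T,\kappa,\bar\varepsilon>0$ and $\mu\ge0$, and put $W(p)=\mu|p|+\frac{\kappa^2}2|p|^2$. For $0\le\varepsilon\le\bar\varepsilon$ consider

$$\partial_tu-\operatorname{div}\sigma+\xi+g(u)=\theta,\qquad \sigma\in\partial W(\nabla u),\quad \xi\in\beta(u)\quad\text{in }\Omega,\tag{1.1}$$

$$\partial_tv-\varepsilon^2\Delta_\Gamma v+\sigma\cdot n+\zeta+g_\Gamma(v)=\theta_\Gamma,\qquad v=u|_\Gamma,\quad\zeta\in\beta_\Gamma(v)\quad\text{on }\Gamma.\tag{1.2}$$

Our only standing assumptions are these:

- $g$ and $g_\Gamma$ are Lipschitz.
- $\beta=\partial B$ and $\beta_\Gamma=\partial B_\Gamma$, where $B,B_\Gamma:\mathbb R\to[0,\infty]$ are convex, lower semicontinuous and vanish at $0$.

We write $\beta^\circ$ for the minimal section of $\beta$, and $D(B)=\{B<\infty\}$.

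### 1.1. Previous results

For $\mu=1$, Colli, Gilardi, Nakayashiki and Shirakawa [6] proved well-posedness and continuity in $\varepsilon$, without a rate. They assume that $D(\beta)=D(\beta_\Gamma)$, that $B$ and $B_\Gamma$ are bounded on this interval, and that

$$c^{-1}|\beta_\Gamma^\circ|-c\le|\beta^\circ|\le c(1+|\beta_\Gamma^\circ|).\tag{1.3}$$

The later papers [10, 11] concern vectorial equations and the case $\kappa=0$.

For $\mu=0$, Calatroni and Colli [3] need only $D(\beta_\Gamma)\subset D(\beta)$ and the second inequality in (1.3). At $\varepsilon=0$ their boundary inclusion holds in a generalized sense. For related systems of Cahn–Hilliard type, Colli and Fukao [4, 5] use both inequalities in (1.3) to obtain a pointwise boundary condition at $\varepsilon=0$. Under that hypothesis, [5] gives errors of order $1/2$ in the surface diffusion coefficient, which is $O(\varepsilon)$ in our notation.

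Miranville and Zelik [9] studied the Cahn–Hilliard equation with a singular bulk potential, a regular boundary potential and positive surface diffusion. They constructed variational solutions, with an $L^1$ bound for the bulk nonlinearity and with interior and tangential $H^2$ bounds. They showed that the boundary condition can fail for the logarithmic potential, and that it holds if the potential blows up at the endpoints. Theorem 2(b) below gives the exact form of this dichotomy for (1.1)–(1.2).

### 1.2. Notation

Let $H=L^2(\Omega)\times L^2(\Gamma)$. Let $V=\{(z,z|_\Gamma):z\in H^1(\Omega)\}$, with the $H^1(\Omega)$ norm, and $V_\varepsilon=\{(u,v)\in V:\varepsilon v\in H^1(\Gamma)\}$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ or $H$, and $\|\cdot\|_\Gamma$ for that of $L^2(\Gamma)$. For $U=(u,v)\in V_\varepsilon$ set

$$\Phi_\varepsilon(U)=\int_\Omega\big(W(\nabla u)+B(u)\big)+\int_\Gamma\Big(\tfrac12|\nabla_\Gamma(\varepsilon v)|^2+B_\Gamma(v)\Big),$$

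and set $\Phi_\varepsilon=\infty$ elsewhere in $H$. Let $J=\overline{D(B)}$, and let $N_J=\partial I_J$ be its normal cone.

Constants $C$ depend only on $\Omega,\mu,\kappa,\bar\varepsilon$ and, in evolution statements, on $T,g,g_\Gamma,s$. **They do not depend on $\varepsilon$, $B$ or $B_\Gamma$.** Constants $C'$ may also depend on the potentials.

Let $U\in D(\Phi_\varepsilon)$ and $F=(h,h_\Gamma)\in H$. A *representation* of $(U,F)$ is a tuple $(\sigma,\xi,\zeta,m)\in L^2(\Omega)^N\times L^1(\Omega)\times L^2(\Gamma)^2$ such that

$$\sigma\in\partial W(\nabla u),\quad\xi\in\beta(u),\quad\zeta\in\beta_\Gamma(v),\quad m\in N_J(v)\qquad\text{a.e.},$$

and, for all bounded $Z=(z,z|_\Gamma)\in V_\varepsilon$,

$$\int_\Omega(\sigma\cdot\nabla z+\xi z)+\int_\Gamma\big(\varepsilon^2\nabla_\Gamma v\cdot\nabla_\Gamma z+(\zeta+m)z\big)=(F,Z).\tag{1.4}$$

It is *strong* if $v\in H^1(\Gamma)$, $\varepsilon v\in H^2(\Gamma)$, and there is $q\in L^2(\Gamma)$ with

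$$\int_\Omega(\sigma\cdot\nabla z+\xi z)=\int_\Omega hz+\int_\Gamma qz\qquad\text{for all }z\in H^1(\Omega)\cap L^\infty(\Omega),\tag{1.5}$$

$$-\varepsilon^2\Delta_\Gamma v+q+\zeta+m=h_\Gamma\qquad\text{a.e. on }\Gamma.\tag{1.6}$$

Thus $q=\sigma\cdot n$. If $\xi\in L^2(\Omega)$, the test functions need not be bounded.

We use three optional conditions.

- **(C)** If $\max D(B)$ exists, then $\sup D(B_\Gamma)\le\max D(B)$. If $\min D(B)$ exists, then $\inf D(B_\Gamma)\ge\min D(B)$.
- **(D)** $|\beta^\circ(r)|\le c(1+|r|+|\beta_\Gamma^\circ(r)|)$ on $D(\beta)\cap D(\beta_\Gamma)$.
- **(L)** $J$ is bounded and $|\beta^\circ(r)|\le c\operatorname{dist}(r,\partial J)^{-\alpha}$ in its interior, for some $0<\alpha<1/3$.

Condition (L) does not involve $B_\Gamma$, and it holds for the logarithmic potential.

### 1.3. New results

The abstract gradient flow of $\Phi_\varepsilon$ exists by classical theory. The difficulty is to determine which equations it solves.

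**Theorem 1.** *Let $U\in D(\Phi_\varepsilon)$, $F\in H$ and $R=1+\|U\|+\|F\|$. Then $F\in\partial\Phi_\varepsilon(U)$ if and only if $(U,F)$ has a representation. In that case it has a strong representation with*

$$\begin{aligned}\mathcal N:={}&\|\xi\|_{L^1(\Omega)}^2+\int_\Omega\operatorname{dist}(x,\Gamma)\,\xi^2+\|q\|_\Gamma^2+\|\zeta\|_\Gamma^2+\|m\|_\Gamma^2\\&+\|v\|_{H^1(\Gamma)}^2+\|\varepsilon^2v\|_{H^2(\Gamma)}^2+\int_\Gamma B(v)\le CR^2.\end{aligned}\tag{1.7}$$

*This representation can be chosen with the following further properties.*

*(a) Under (C), $m=0$.*

*(b) Under (D) or (L), $\|\xi\|\le C'R$. If moreover $\varepsilon>0$, then $\|u\|_{H^s(\Omega)}\le C'_{\varepsilon,s}R$ for every $s<2$, and also for $s=2$ when $\mu=0$.*

Write $G(U)=(g(u),g_\Gamma(v))$. The admissible data are $\Theta=(\theta,\theta_\Gamma)\in L^2(0,T;H)$ and

$$U_0\in D_*:=\{(u,v)\in H:\ u\in J,\ v\in J\cap\overline{D(B_\Gamma)}\ \text{a.e.}\}.$$

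A *solution* is a function $U\in C([0,T];H)\cap H^1_{\rm loc}((0,T];H)$ with $U(0)=U_0$ such that $(U,\Theta-G(U)-U')$ has a representation at almost every time. It thus satisfies (1.1)–(1.2) with a reaction $m\in N_J(v)$ added to the left side of (1.2). It solves the *original system* if one can take $m=0$.

**Theorem 2.** *Fix $\varepsilon\in[0,\bar\varepsilon]$.*

*(a) For all admissible data there is exactly one solution. It has representations, measurable in time, with all the properties in Theorem 1, and*

$$\sup_t\big(\|U\|^2+t\Phi_\varepsilon(U)\big)+\int_0^T\big(\Phi_\varepsilon(U)+t\|U'\|^2+t\mathcal N\big)\le C\big(1+\|U_0\|^2+\|\Theta\|^2_{L^2(0,T;H)}\big).\tag{1.8}$$

*If $U_0\in D(\Phi_\varepsilon)$, the factors $t$ can be dropped after adding $C\Phi_\varepsilon(U_0)$ on the right.*

*(b) The original system is solvable for all admissible data if and only if (C) holds.*

*(c) Under (D) or (L), these estimates hold with $\|\xi\|^2$ added to $\mathcal N$. For $\varepsilon>0$ one may also add $\|u\|_{H^s(\Omega)}^2$. The range of $s$ and the dependence of the constants are as in Theorem 1(b).*

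Let $\mathcal X=C([0,T];H)\cap L^2(0,T;V)$ and $\mathcal H^s=L^2(0,T;H^s(\Gamma))$. For solutions $U$ and $\bar U$ with data $(\varepsilon,U_0,\Theta)$ and $(\eta,\bar U_0,\bar\Theta)$, put

$$\mathcal E=\|U-\bar U\|_{\mathcal X}+\|\varepsilon(v-\bar v)\|_{\mathcal H^1},\qquad \mathcal D=\|U_0-\bar U_0\|+\|\Theta-\bar\Theta\|_{L^2(0,T;V^*)}.$$

**Theorem 3.** *The following hold for arbitrary potentials. In (b)–(d), assume $\bar U_0\in D(\Phi_\eta)$.*

*(a) If $\varepsilon=\eta$, then $\mathcal E\le C\mathcal D$.*

*(b) Let $0\le s\le\frac12$ and suppose that*

$$A_s:=1+\|\bar U_0\|+\Phi_\eta(\bar U_0)^{1/2}+\|\bar\theta\|_{L^2((0,T)\times\Omega)}+\|\bar\theta_\Gamma\|_{\mathcal H^s}+\|\bar v_0\|_{H^1(\Gamma)}<\infty,$$

*where the last term is omitted if $s=0$. Then $\|\bar v\|_{\mathcal H^{1+s}}\le CA_s$, and for $\varepsilon>\eta$*

$$\mathcal E\le C\mathcal D+CA_s(\varepsilon-\eta)\varepsilon^{2s}.$$

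*(c) If $\eta=0$, $U_0=\bar U_0$ and $\Theta=\bar\Theta$, then $\mathcal E=o(\varepsilon)$ as $\varepsilon\to0$. In particular $v\to\bar v$ in $L^2(0,T;H^1(\Gamma))$.*

*(d) If $\varepsilon\to\eta$, $U_0\to\bar U_0$ in $H$ and $\Theta\rightharpoonup\bar\Theta$ in $L^2(0,T;H)$ along a sequence, then $\mathcal E\to0$.*

For fixed data, write $U^\varepsilon$ for the solution. Part (b) gives $\|U^\varepsilon-U^0\|_{\mathcal X}=O(\varepsilon^{1+2s})$.

**Theorem 4 (sharpness).** *Let $\mu\ge0$ be arbitrary.*

*(a) Let $\Omega$ be the unit disc and $B=B_\Gamma=g=g_\Gamma=0$. There are smooth data with $\|U^\varepsilon-U^0\|_{\mathcal X}\ge c\varepsilon^2$ for small $\varepsilon$, where $c>0$. For $0\le s<s'<\frac12$ there are data with $A_s<\infty$ and $\|U^\varepsilon-U^0\|_{\mathcal X}\ge c\varepsilon^{1+2s'}$ for small $\varepsilon$.*

*(b) There are potentials satisfying (C) and a stationary solution for which $\xi$ belongs to no $L^p(\Omega)$ with $p>1$.*

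*(c) The estimate $\|\xi\|\le C'R$ can fail if (L) is assumed with any $\alpha>1/3$.*

The hypotheses of [6] imply (C) and (D), so Theorems 2 and 3 contain both main theorems of [6]. (There $g,g_\Gamma$ are Lipschitz on $J$ and can be extended.) The hypotheses of [3] also imply (C) and (D), so the boundary condition in [3] holds pointwise even at $\varepsilon=0$. A logarithmic bulk potential with a double obstacle on the boundary satisfies (C) and (L), and is covered by neither paper.

The classical tools used below are the Rellich–Pohozaev identity (see [12]), Nirenberg's tangential difference quotients (used in this context in [9]), monotone test functions in the manner of Brezis and Strauss [2], and Tartar's nonlinear interpolation [13]. Combined, they estimate each boundary term without comparing $\beta$ with $\beta_\Gamma$.

## 2. Preliminaries

Let $\varrho=\operatorname{dist}(\cdot,\Gamma)$, and choose $\ell_0>0$ so that $\varrho$ is smooth on $\{\varrho\le2\ell_0\}$. Fix a smooth field $Y$ with $|Y|\le1$ and $Y=-\nabla\varrho$ on $\{\varrho\le\ell_0\}$. Fix also a smooth nondecreasing function $d$ of $\varrho$ that equals $\varrho$ near $\Gamma$ and is constant on $\{\varrho\ge\ell_0\}$.

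The quadratic terms of $\Phi_\varepsilon$ give, for $F\in\partial\Phi_\varepsilon(U)$ and $Z\in D(\Phi_\varepsilon)$,

$$\Phi_\varepsilon(Z)\ge\Phi_\varepsilon(U)+(F,Z-U)+\tfrac{\kappa^2}2\|\nabla(z-u)\|^2+\tfrac{\varepsilon^2}2\|\nabla_\Gamma(z-v)\|_\Gamma^2.\tag{2.1}$$

In particular $\Phi_\varepsilon(U)\le(F,U)$.

**Lemma 5.** *If $(U,F)$ has a representation, then $F\in\partial\Phi_\varepsilon(U)$.*

*Proof.* Let $Z\in D(\Phi_\varepsilon)$, and let $Z_j-U$ be the truncation of $Z-U$ at heights $\pm j$. Then $z_j$ lies between $u$ and $z$. Its trace lies in $J$, so $m(z_j-v)\le0$. Testing (1.4) with $Z_j-U$ and using the pointwise subgradient inequalities gives $(F,Z_j-U)\le\Phi_\varepsilon(Z_j)-\Phi_\varepsilon(U)$. Since $B(z_j)\le B(u)+B(z)$, and likewise for the other integrands, dominated convergence gives $\Phi_\varepsilon(Z_j)\to\Phi_\varepsilon(Z)$. ∎

A *barrier* is a function $z=\omega(\varrho)$, where $\omega\in C^{1,1}$ is nonincreasing and constant on $[\ell_0,\infty)$. Put $\sigma_z=\mu Y+\kappa^2\nabla z$. This field is Lipschitz, $\sigma_z\in\partial W(\nabla z)$, and $\sigma_z\cdot n\ge0$.

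**Lemma 6.** *For every strong representation and every barrier $z$,*

$$\int_{\{u>z\}}(\xi-h-\operatorname{div}\sigma_z)\le\int_{\Gamma\cap\{v>z\}}|q|.$$

*If $v\le z$ on $\Gamma$, this holds for every representation, with right side zero.*

*Proof.* Let $\varphi=\min\{j(u-z)^+,1\}$. By (1.5),

$$\int_\Omega(\sigma-\sigma_z)\cdot\nabla\varphi+\int_\Omega(\xi-h-\operatorname{div}\sigma_z)\varphi=\int_\Gamma(q-\sigma_z\cdot n)\varphi.$$

The first integral is nonnegative by monotonicity. Let $j\to\infty$. If $v\le z$, then $\varphi\in H_0^1(\Omega)$ and (1.4) suffices. ∎

Let $X$ be a smooth field on $\overline\Omega$, tangent to $\Gamma$, with flow $\phi_\tau$. For $|\tau|\le1$ write $z^\tau=z\circ\phi_\tau$, $D_\tau z=z^\tau-z$ and $Xz=X\cdot\nabla z$. Then

$$z^\tau+z^{-\tau}-2z=-D_{-\tau}D_\tau z.$$

On both $\Omega$ and $\Gamma$, with constants depending on $X$,

$$\|D_\tau z\|_{L^2}\le C|\tau|\|\nabla z\|_{L^2},\qquad\|D_\tau^*-D_{-\tau}\|_{L^2\to L^2}\le C|\tau|.\tag{2.2}$$

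The second bound holds because the Jacobians are $1+O(\tau)$. Hence $D_\tau$ has norm $O(\tau)$ from $H^1(\Gamma)$ to $L^2(\Gamma)$ and, by duality, from $L^2(\Gamma)$ to $H^{-1}(\Gamma)$. Interpolation gives

$$\|D_\tau z\|_{H^{-1/2}(\Gamma)}\le C|\tau|\|z\|_{H^{1/2}(\Gamma)}.\tag{2.3}$$

The fields $X_i=e_i-Y_iY$ are tangent to $\Gamma$. On $\Gamma$ they satisfy $X_iv=(\nabla_\Gamma v)_i$ and $\sum_iX_i^2v=\Delta_\Gamma v$.

**Lemma 7.** *Let $I(z)$ be one of*

$$\int_\Omega\sqrt{\delta^2+|\nabla z|^2},\quad\int_\Omega|\nabla z|^2,\quad\int_\Gamma|\nabla_\Gamma z|^2,\quad\int_\Omega P(z),\quad\int_\Gamma P(z),$$

*where $\delta\ge0$ and $P\ge0$ is Borel. If $I(z)<\infty$, then $I(z^\tau)+I(z^{-\tau})-2I(z)\le C\tau^2I(z)$, with $C$ independent of $\delta$ and $P$.*

*Proof.* After a change of variables, the first integrand becomes $j_\tau\sqrt{Q_\tau}$ with $Q_\tau=\delta^2+M_\tau\nabla z\cdot\nabla z$. The Jacobian $j_\tau$ and the positive definite matrix $M_\tau$ are smooth and depend only on $X$. Thus $|\partial_\tau Q_\tau|+|\partial_\tau^2Q_\tau|\le CQ_\tau$ and $Q_\tau\le CQ_0$. It follows that $|\partial_\tau^2(j_\tau\sqrt{Q_\tau})|\le C\sqrt{Q_0}$. In the other cases the integrand becomes a quadratic form depending smoothly on $\tau$, or $j_\tau P(z)$, and the corresponding bound is immediate. ∎

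Adding (2.1) for $Z=U^\tau$ and $Z=U^{-\tau}$, we obtain for $F\in\partial\Phi_\varepsilon(U)$

$$\tfrac{\kappa^2}2\|\nabla D_\tau u\|^2+\tfrac{\varepsilon^2}2\|\nabla_\Gamma D_\tau v\|_\Gamma^2\le C\tau^2\Phi_\varepsilon(U)+(F,D_{-\tau}D_\tau U).\tag{2.4}$$

## 3. The uniform estimate for Lipschitz graphs

**Proposition 8.** *Let $0<\varepsilon\le\bar\varepsilon+1$, let $\beta,\beta_\Gamma$ be Lipschitz functions, and let $F\in\partial\Phi_\varepsilon(U)$. Then $(U,F)$ has a strong representation with $m=0$ that satisfies (1.7). The constant does not depend on the Lipschitz constants.*

*Proof.* For $0<\delta\le1$ put $W_\delta(p)=\mu\sqrt{\delta^2+|p|^2}+\frac{\kappa^2}2|p|^2$ and $a=\nabla W_\delta$. Let $\Phi^\delta$ be the corresponding energy. It also satisfies (2.1) and (2.4). Set

$$U_\delta=(I+\partial\Phi^\delta)^{-1}(U+F),\qquad F_\delta=U+F-U_\delta.$$

Since $0\le\Phi^\delta-\Phi_\varepsilon\le\mu\delta|\Omega|$, adding (2.1) for the two energies gives

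$$\|U_\delta-U\|_V^2\le C\delta.\tag{3.1}$$

Also $\|U_\delta\|^2+\|F_\delta\|^2+\Phi^\delta(U_\delta)\le CR^2$.

In Steps 1–5 we write $(u,v)$ for $U_\delta$ and $(h,h_\Gamma)$ for $F_\delta$. Put $I(z)=\int_\Omega(W_\delta(\nabla z)+B(z))$, and let $w$ minimize $I(z)-\int_\Omega hz$ over $H_0^1(\Omega)$. Comparison with $0$ and Poincaré's inequality give $I(w)\le CR^2$. Both $z=u$ and $z=w$ solve

$$-\operatorname{div}a(\nabla z)+\beta(z)=h.\tag{3.2}$$

**Step 1: qualitative regularity.** By (2.4) and (2.2), $Xu\in H^1(\Omega)$ and $Xv\in H^1(\Gamma)$ for every tangent field $X$. Hence $v\in H^2(\Gamma)$, $u\in H^2_{\rm loc}(\Omega)$ and $(\mathrm{Id}-Y\otimes Y)D^2u\in L^2(\Omega)$. By (3.2), $Da(\nabla u):D^2u\in L^2(\Omega)$, and $\kappa^2\le Da\le\kappa^2+\mu/\delta$. This controls the remaining derivative $D^2u\,Y\cdot Y$ near $\Gamma$, so $u\in H^2(\Omega)$.

The flows preserve $H_0^1(\Omega)$, so the same argument gives $w\in H^2(\Omega)$. Put $q=a(\nabla u)\cdot n$ and $q_w=a(\nabla w)\cdot n$. The Euler–Lagrange equation on $\Gamma$ is

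$$-\varepsilon^2\Delta_\Gamma v+q+\beta_\Gamma(v)=h_\Gamma.\tag{3.3}$$

**Step 2: the Rellich identity.** Let $z\in\{u,w\}$. The field

$$\big(W_\delta(\nabla z)+B(z)\big)Y-(Y\cdot\nabla z)\,a(\nabla z)$$

belongs to $W^{1,1}(\Omega)$. By (3.2) its divergence is

$$\big(W_\delta(\nabla z)+B(z)\big)\operatorname{div}Y-\sum_{i,j}a_i(\nabla z)\,\partial_iY_j\,\partial_jz+h\,Y\cdot\nabla z,$$

which has $L^1$ norm at most $CR^2$. The divergence theorem gives

$$\left|\int_\Gamma\Big(\frac{\kappa^2}2\big(|\nabla_\Gamma z|^2-|\partial_nz|^2\big)+B(z)+\mu\frac{\delta^2+|\nabla_\Gamma z|^2}{\sqrt{\delta^2+|\nabla z|^2}}\Big)\right|\le CR^2.$$

We have $\kappa^2|\partial_nz|\le|a(\nabla z)\cdot n|\le\kappa^2|\partial_nz|+\mu$, and $w=0$ on $\Gamma$. Therefore

$$\|q_w\|_\Gamma\le CR,\qquad\|\nabla_\Gamma v\|_\Gamma^2+\int_\Gamma B(v)\le C(R^2+\|q\|_\Gamma^2).\tag{3.4}$$

**Step 3: the boundary nonlinearity.** Subtract the equations (3.2) for $u$ and $w$, and test with $\beta_\Gamma(u-w)$. Both bulk terms are nonnegative, because $a,\beta,\beta_\Gamma$ are monotone and $\beta_\Gamma(0)=0$. Hence

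$$\int_\Gamma(q-q_w)\beta_\Gamma(v)\ge0.$$

Multiplying (3.3) by $\beta_\Gamma(v)$ now gives

$$\|\beta_\Gamma(v)\|_\Gamma\le\|h_\Gamma\|_\Gamma+\|q_w\|_\Gamma\le CR.$$

By (3.3) again, $\|q-\varepsilon^2\Delta_\Gamma v\|_\Gamma\le CR$.

**Step 4: separating the flux from the surface diffusion.** Convexity and (3.2) give, for $z\in H^1(\Omega)$,

$$I(z)-I(u)\ge\int_\Omega h(z-u)+\int_\Gamma q(z-v)+\tfrac{\kappa^2}2\|\nabla(z-u)\|^2.$$

Add these inequalities for $z=u^{\pm\tau}$, and use Lemma 7 and (2.2):

$$-\int_\Gamma q\,D_{-\tau}D_\tau v\le C\tau^2R^2+C|\tau|R\|\nabla D_\tau u\|-\tfrac{\kappa^2}2\|\nabla D_\tau u\|^2\le C\tau^2R^2.$$

Divide by $\tau^2$, let $\tau\to0$, and sum over $X=X_i$. This yields $\int_\Gamma q\,\Delta_\Gamma v\le CR^2$. Consequently

$$\|q\|_\Gamma^2+\varepsilon^4\|\Delta_\Gamma v\|_\Gamma^2=\|q-\varepsilon^2\Delta_\Gamma v\|_\Gamma^2+2\varepsilon^2\int_\Gamma q\,\Delta_\Gamma v\le CR^2.$$

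Together with (3.4) and elliptic regularity on $\Gamma$, this bounds all boundary terms in (1.7).

**Step 5: the bulk nonlinearity.** Let $\xi=\beta(u)$. Testing (3.2) with monotone approximations of $\operatorname{sign}u$ gives $\|\xi\|_{L^1}\le\|h\|_{L^1}+\|q\|_{L^1(\Gamma)}\le CR$. Testing with $d\,\xi$ gives

$$\int_\Omega d\,\xi^2\le\int_\Omega d\,h\xi+C\|\xi\|_{L^1}-\kappa^2\int_\Omega\nabla B(u)\cdot\nabla d.$$

The last term, with its sign, equals $\kappa^2\int_\Omega B(u)\Delta d+\kappa^2\int_\Gamma B(v)\le CR^2$. Hence $\int_\Omega\varrho\,\xi^2\le CR^2$.

**Step 6: $\delta\to0$.** By (3.1), along a subsequence $\nabla u_\delta\to\nabla u$ a.e. and $a(\nabla u_\delta)\rightharpoonup\sigma$ in $L^2$. The field $\sigma-\kappa^2\nabla u$ has length at most $\mu$ and equals $\mu\nabla u/|\nabla u|$ where $\nabla u\ne0$. So $\sigma\in\partial W(\nabla u)$. The remaining terms in (1.5)–(1.6) converge weakly in $L^2$ along a subsequence, and (1.7) follows by lower semicontinuity. ∎

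## 4. Proof of Theorem 1

By Lemma 5, it remains to construct the representation when $F\in\partial\Phi_\varepsilon(U)$.

### 4.1. Approximation

For $k\ge2$ let $B_k,B_{\Gamma,k}$ be the Moreau–Yosida regularizations with parameter $1/k$. Their derivatives $\beta_k,\beta_{\Gamma,k}$ are $k$-Lipschitz and vanish at $0$, and $|\beta_k|\uparrow|\beta^\circ|$ on $D(\beta)$. Let $P_k$ be the projection onto $(1-\frac1k)J\subset D(\beta)$, and put

$$\pi_k(r)=k^2(r-P_kr),\qquad\gamma_k=\beta_{\Gamma,k}+\pi_k,\qquad\varepsilon_k=\varepsilon+1/k.$$

The penalty $\pi_k$ will prevent the bulk nonlinearity from concentrating on $\Gamma$.

Let $\Psi_k$ be the energy with parameter $\varepsilon_k$, bulk graph $\beta_k$ and boundary graph $\gamma_k$. Set

$$U_k=(I+\partial\Psi_k)^{-1}(U+F),\qquad F_k=(h_k,h_{\Gamma,k})=U+F-U_k.$$

Then $\|U_k\|^2+\|F_k\|^2+\Psi_k(U_k)\le CR^2$. Proposition 8 gives $\sigma_k$, $q_k$ and $\xi_k=\beta_k(u_k)$ satisfying (1.7). The functions $\zeta_k=\beta_{\Gamma,k}(v_k)$ and $m_k=\pi_k(v_k)$ have the same sign, so $\|\zeta_k\|_\Gamma+\|m_k\|_\Gamma\le CR$.

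Along a subsequence, $U_k\to\hat U=(\hat u,\hat v)$ weakly in $V$, strongly in $H$, and a.e. Since $\liminf B_k(r_k)\ge B(r)$ whenever $r_k\to r$, and likewise for $B_\Gamma$, Fatou's lemma gives

$$\hat U\in D(\Phi_\varepsilon),\qquad\int_\Gamma B(\hat v)\le CR^2.\tag{4.1}$$

### 4.2. The sequence $\xi_k$ is uniformly integrable

By symmetry it suffices to treat $\xi_k^+$. Let $b=\sup J\in[0,\infty]$. If $z$ is a constant, or $z=b-\lambda d$ with $b<\infty$ and $0<\lambda\le1$, Lemma 6 gives

$$\int_{\{u_k>z\}}\xi_k\le CR\big(|\{u_k>z\}|^{1/2}+|\{v_k>z\}|^{1/2}\big).\tag{4.2}$$

The last measure is surface measure on $\Gamma$.

*Case 1: $b\notin D(B)$, or $b\in D(\beta)$.* If $b\notin D(B)$, then $\hat v<b$ a.e. by (4.1), so $\sup_k\beta_k(v_k)<\infty$ a.e. If $b\in D(\beta)$, then

$$\beta_k(v_k)\le\beta^\circ(b)+k(v_k-b)^+\le\beta^\circ(b)+|m_k|.$$

In both situations $\sup_k|\{\beta_k(v_k)>M\}|\to0$ as $M\to\infty$. Also $|\{\xi_k>M\}|\le CR/M$. The set $\{\beta_k>M\}$ is empty or an interval $(r_M,\infty)$. Using $z=r_M$ in (4.2), we get $\sup_k\int_{\{\xi_k>M\}}\xi_k\to0$.

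*Case 2: $b\in D(B)\setminus D(\beta)$.* Then $0<b<\infty$, $\beta^\circ(r)\to\infty$ as $r\uparrow b$, and $\int_0^b\beta^\circ=B(b)<\infty$. Take $z=b-\lambda d$, with $\lambda$ so small that $z>0$. Then $\beta^\circ(z)\in L^1(\Omega)$ and

$$\xi_k^+\le\beta^\circ(z)+\xi_k1_{\{u_k>z\}}.$$

On $\{v_k>b\}$ we have $m_k\ge kb$, so the measure of this set tends to zero. The $L^1$ bound for $\xi_k$ gives

$$\limsup_k|\{u_k>z\}|\le CR/\beta^\circ(b-\lambda\max d).$$

By (4.2), $\limsup_k\int_{\{u_k>z\}}\xi_k$ is arbitrarily small for small $\lambda$. This proves uniform integrability.

### 4.3. Passage to the limit

By the Dunford–Pettis theorem and (1.7), a subsequence satisfies $\xi_k\rightharpoonup\xi$ in $L^1(\Omega)$ and in $L^2_{\rm loc}(\Omega)$. We may also assume that $\sigma_k,q_k,\zeta_k,m_k$ converge weakly in $L^2$ to $\sigma,q,\zeta,m$. Moreover $v_k\rightharpoonup\hat v$ in $H^1(\Gamma)$ and $\varepsilon_k^2v_k\rightharpoonup\varepsilon^2\hat v$ in $H^2(\Gamma)$. Thus (1.5)–(1.7) pass to the limit, with right side $U+F-\hat U$ in the equations.

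We have

$$\xi_k\in\beta(u_k-\xi_k/k),\qquad\zeta_k\in\beta_\Gamma(v_k-\zeta_k/k),\qquad m_k\in N_J\big(\tfrac k{k-1}(v_k-m_k/k^2)\big).$$

Maximal monotone graphs are strongly–weakly closed. Applying this in $L^2(\Gamma)$ and on compact subsets of $\Omega$ gives $\xi\in\beta(\hat u)$, $\zeta\in\beta_\Gamma(\hat v)$ and $m\in N_J(\hat v)$.

Let $0\le\varphi\in C_c^\infty(\Omega)$. Testing the approximate and limit equations with $\varphi u_k$ and $\varphi\hat u$ shows that $\int\varphi\,\sigma_k\cdot\nabla u_k\to\int\varphi\,\sigma\cdot\nabla\hat u$. By weak lower semicontinuity we may therefore pass to the limit in

$$\int_\Omega\varphi\big(W(p)-W(\nabla u_k)-\sigma_k\cdot(p-\nabla u_k)\big)\ge0,\qquad p\in\mathbb R^N.$$

Hence $\sigma\in\partial W(\nabla\hat u)$ a.e. Lemma 5 now gives $U+F-\hat U\in\partial\Phi_\varepsilon(\hat U)$. The resolvent is single-valued, so $\hat U=U$. This proves the main assertion.

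For (a), note that $v\in D(B)$ a.e. by (4.1). So $m\ne0$ only where $v$ is a maximum or minimum of $D(B)$. Under (C), $m$ is then also normal to $D(B_\Gamma)$ at $v$. Thus $\zeta+m\in\beta_\Gamma(v)$, and we replace $(\zeta,m)$ by $(\zeta+m,0)$.

### 4.4. The $L^2$ bound for $\xi$

It suffices to prove $\|\xi_k\|\le C'R$.

*Assume (D).* For $r\ge0$ let $r_*=\min\{P_kr,(I+k^{-1}\beta_\Gamma)^{-1}r\}$. Then $r_*\in D(\beta)\cap D(\beta_\Gamma)$, and both $k(r-r_*)$ and $\beta_\Gamma^\circ(r_*)$ lie in $[0,\gamma_k(r)]$. Hence

$$\beta_k(r)\le\beta^\circ(r_*)+k(r-r_*)\le C'(1+r+\gamma_k(r)).$$

The case $r\le0$ is symmetric, so $\|\beta_k(v_k)\|_\Gamma\le C'R$. Testing (1.5) with $\xi_k$ gives $\|\xi_k\|^2\le\|h_k\|\|\xi_k\|+\|q_k\|_\Gamma\|\beta_k(v_k)\|_\Gamma$, and the bound follows.

*Assume (L).* By symmetry we treat $\xi_k^+$. By (L) and monotonicity, $\beta^\circ(r)\le C'(b-r)^{-\alpha}$ for $0\le r<b$. For $M>0$ write $\{\beta_k>M\}=(r_M,\infty)$, where $r_M>0$. If $r_M\ge b$, let $z=r_M$. Otherwise set

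$$y=b-r_M,\qquad\ell=4\kappa\sqrt{y/M},\qquad z=r_M+y\,(1-\varrho/\ell)_+^2.$$

In this second case $M\le\beta^\circ(r_M)$ gives $y\le C'M^{-1/\alpha}$. So $\ell\le\ell_0$ for large $M$, and then

$$\operatorname{div}\sigma_z\le C+M/8+C\sqrt{My}.$$

Hence there is $M_0$, independent of $k$, $U$ and $F$, such that for $M\ge M_0$ the function $z$ is a barrier with $\operatorname{div}\sigma_z\le M/4$ in both cases.

On $\{u_k>z\}$ we have $\xi_k>M$, so $\xi_k-h_k-M/4\ge\frac12\xi_k-(h_k-M/4)^+$. On $\Gamma$ we have $z=\max\{b,r_M\}$. Lemma 6 gives

$$\int_{\{u_k>z\}}\xi_k\le2\int_\Omega(h_k-M/4)^++2\int_{\{v_k>b,\ \beta_k(v_k)>M\}}|q_k|.$$

The set $\{r_M<u_k\le z\}$ is empty if $r_M\ge b$. Otherwise it lies in $\{\varrho<\ell\}$, where $b-z\ge y\varrho/\ell$. Therefore

$$\int_{\{r_M<u_k\le z\}}\xi_k\le C'\ell y^{-\alpha}\le C'M^{\frac12-\frac1{2\alpha}}.$$

This power of $M$ is integrable at infinity because $\alpha<1/3$. Add the last two estimates and integrate over $M\ge M_0$:

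$$\int_\Omega\xi_k(\xi_k-M_0)^+\le4\|h_k\|^2+2\int_{\{v_k>b\}}|q_k|\,\beta_k(v_k)+C'.$$

For $r>b$ we have $\beta_k(r)\le kr\le k^2(r-b)+kb=\pi_k(r)$. So the boundary integral is at most $\|q_k\|_\Gamma\|m_k\|_\Gamma$, and $\|\xi_k^+\|\le C'R$.

### 4.5. Bulk regularity

Let $\varepsilon>0$ and $\|\xi\|\le C'R$. If $\mu=0$, then $\Delta u\in L^2(\Omega)$ and $v\in H^2(\Gamma)$, and Dirichlet regularity gives the $H^2$ bound. For $\mu>0$ we first prove

$$\int_\Omega\operatorname{div}\nu\;\Delta z\ge-C\big(1+\log\tfrac1\delta\big)\big(1+\|z\|_{H^2(\Gamma)}^2+\|\partial_nz\|_\Gamma^2\big),\qquad\nu=\frac{\nabla z}{\sqrt{\delta^2+|\nabla z|^2}},\tag{4.3}$$

for $0<\delta\le1$ and $z\in H^2(\Omega)$ with trace in $H^2(\Gamma)$.

We may assume that $z$ is smooth: approximate $\Delta z$ and $z|_\Gamma$ by smooth functions and solve the Dirichlet problem. Since $D\nu:D^2z\ge0$, integration by parts bounds the left side of (4.3) from below by

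$$\int_\Gamma\big((\nu\cdot n)\Delta z-D^2z\,n\cdot\nu\big)\ge-\int_\Gamma\nu\cdot\nabla_\Gamma y-C\int_\Gamma\big(|\Delta_\Gamma z|+|\nabla z|\big),\qquad y=\partial_nz.$$

Here we used $\Delta z=\Delta_\Gamma z+(\operatorname{div}_\Gamma n)\,y+D^2z\,n\cdot n$. With $p=\nabla_\Gamma z$ and $r=\sqrt{\delta^2+|p|^2}$,

$$\nu\cdot\nabla_\Gamma y=\operatorname{div}_\Gamma\Big(p\operatorname{arsinh}\frac yr\Big)-\Delta_\Gamma z\,\operatorname{arsinh}\frac yr+\frac y{\sqrt{r^2+y^2}}\,\frac{p\cdot\nabla_\Gamma r}r.$$

The first term integrates to zero. The last is bounded by $|\nabla_\Gamma^2z|$. Finally $|\operatorname{arsinh}(y/r)|\le\log(1/\delta)+2|y|$. This proves (4.3).

By Lemma 5, $(h-\xi,\,h_\Gamma-\zeta-m)$ is a subgradient at $U$ of the energy with zero potentials. Its norm is at most $C'R$. Let $u_\delta$ be the corresponding approximations from Proposition 8. They satisfy $\|v_\delta\|_{H^2(\Gamma)}+\|\partial_nu_\delta\|_\Gamma\le C'_\varepsilon R$. Multiply (3.2) by $-\Delta u_\delta$, and use (4.3) and Dirichlet regularity. Together with (3.1), this gives

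$$\|u_\delta\|_{H^2(\Omega)}\le C'_\varepsilon R\big(1+\log\tfrac1\delta\big)^{1/2},\qquad\|u_\delta-u\|_{H^1(\Omega)}\le C\delta^{1/2}.$$

For $\delta_j=4^{-j}$ and $1<s<2$, interpolation yields

$$\|u_{\delta_{j+1}}-u_{\delta_j}\|_{H^s(\Omega)}\le C'_{\varepsilon,s}R\,(1+j)^{1/2}\,2^{-j(2-s)}.$$

Summing over $j\ge0$ completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

**Parts (a) and (c).** First, $\overline{D(\Phi_\varepsilon)}=D_*$. The inclusion $\subset$ is clear. Conversely, given $(u,v)\in D_*$, truncate, multiply by $1-1/k$, and smooth the two components separately. This gives approximations with values in compact subintervals of $D(B)$ and $D(B)\cap D(B_\Gamma)$, respectively. Join them by convex interpolation in a thin collar of $\Gamma$.

By Theorem 1, solutions are exactly the solutions of

$$U'+\partial\Phi_\varepsilon(U)+G(U)\ni\Theta,\qquad U(0)=U_0.$$

We use the standard theorem on subdifferential flows with a Lipschitz perturbation [1, Theorem 3.6 and Proposition 3.12]. For $U_0\in\overline{D(\Phi_\varepsilon)}$ and $\Theta\in L^2(0,T;H)$ there is a unique solution. It satisfies $\sqrt t\,U'\in L^2(0,T;H)$ and $\Phi_\varepsilon(U)\in L^1(0,T)$. The energy is locally absolutely continuous on $(0,T]$, with

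$$\|U'\|^2+\tfrac d{dt}\Phi_\varepsilon(U)=(\Theta-G(U),U'),$$

and this holds up to $t=0$ if $U_0\in D(\Phi_\varepsilon)$.

Testing the equation with $U$ and using Gronwall's lemma bounds $\sup\|U\|^2+\int\Phi_\varepsilon(U)$. Integrating the energy identity, with or without the weight $t$, bounds the remaining terms of (1.8) other than $\mathcal N$. Theorem 1, applied with $F=\Theta-G(U)-U'$, bounds $\mathcal N$ and gives (c).

It remains to check measurability. Consider all tuples $(U,F,\sigma,\xi,\zeta,m,q)$ that form a strong representation with the applicable bounds of Theorem 1, and with $m=0$ under (C). They form a closed subset of the separable space $V\times H\times L^2(\Omega)^N\times L^1(\Omega)\times L^2(\Gamma)^3$. By the Jankov–von Neumann theorem [8, Theorem 18.1], the projection of this set onto $(U,F)$ has a universally measurable section. Compose it with $t\mapsto(U(t),F(t))$.

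**Part (b).** Sufficiency is Theorem 1(a). Suppose that (C) fails, say $b=\max D(B)<\sup D(B_\Gamma)$. For a constant $M>0$ let

$$U_M=(u,v)=(I+\partial\Phi_\varepsilon)^{-1}(0,M),$$

and take any representation of $(U_M,(0,M)-U_M)$.

Let $z=b-\lambda d$, with $\lambda>0$ fixed and so small that $z>0$ if $b>0$. Since $v\le b$ and $h=-u$, Lemma 6 gives $\int_{\{u>z\}}(\xi+u)\le C'$. Now consider $\{u\le z\}$. If $b=0$, then $\xi\le0$ there. If $b>0$, then $\xi\le B'_+(z)$ there, and this right derivative is integrable over $\Omega$ because $B(b)<\infty$. Hence $\int_\Omega(\xi+u)\le C'$, with $C'$ independent of $M$.

Also $\zeta\le(B_\Gamma)'_+(b)<\infty$. Testing (1.4) with the constant $1$ gives

$$\int_\Gamma m=M|\Gamma|-\int_\Omega(\xi+u)-\int_\Gamma(\zeta+v)\ge M|\Gamma|-C'.\tag{5.1}$$

So for large $M$ no representation has $m=0$. The constant function $U_M$ is the unique solution for the data $U_0=U_M$ and $\Theta=(0,M)-U_M+G(U_M)$. The original system therefore has no solution for these data. ∎

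## 6. Proof of Theorem 3

Write $E=U-\bar U=(e,e|_\Gamma)$. By Theorem 1, $v(t),\bar v(t)\in H^1(\Gamma)$ for a.e. $t$. So each solution can be used as $Z$ in inequality (2.1) for the other. Adding the two inequalities gives

$$\tfrac12\tfrac d{dt}\|E\|^2+\kappa^2\|\nabla e\|^2+\varepsilon^2\|\nabla_\Gamma e\|_\Gamma^2\le C\|E\|^2+(\Theta-\bar\Theta,E)-(\varepsilon^2-\eta^2)\int_\Gamma\nabla_\Gamma\bar v\cdot\nabla_\Gamma e.$$

Suppose that $\varepsilon=\eta$, or that $\varepsilon>0$ and $\bar U_0\in D(\Phi_\eta)$. Then the right side is integrable by Theorem 2, and Gronwall's lemma gives

$$\mathcal E^2\le C\|E(0)\|^2+C\sup_t\Big|\int_0^t(\Theta-\bar\Theta,E)\Big|+C|\varepsilon^2-\eta^2|\sup_t\Big|\int_0^t\!\!\int_\Gamma\nabla_\Gamma\bar v\cdot\nabla_\Gamma e\Big|.\tag{6.1}$$

The last term is absent if $\varepsilon=\eta$. This proves **(a)**.

**The regularity estimate in (b).** For $s=0$ it is contained in Theorem 2(a).

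Let $s=\frac12$. Apply (2.4) to $\bar U(t)$, with $F=\bar\Theta-G(\bar U)-\bar U'$. By (2.2),

$$(\bar U',D_{-\tau}D_\tau\bar U)\ge\tfrac12\tfrac d{dt}\|D_\tau\bar U\|^2-C|\tau|\|\bar U'\|\|D_\tau\bar U\|.$$

Using (2.2), (2.3) and the trace theorem for the other terms, we find

$$\tfrac12\tfrac d{dt}\|D_\tau\bar U\|^2+\tfrac{\kappa^2}2\|\nabla D_\tau\bar u\|^2\le C\tau^2\Phi_\eta(\bar U)+C|\tau|\,f(t)\,\|D_\tau\bar u\|_{H^1(\Omega)},$$

where

$$f=\|\bar U'\|+\|\bar\theta-g(\bar u)\|+\|\bar\theta_\Gamma-g_\Gamma(\bar v)\|_{H^{1/2}(\Gamma)}.$$

Since $g_\Gamma$ is Lipschitz, Theorem 2(a) gives $\|f\|_{L^2(0,T)}\le CA_{1/2}$. Also $\|D_\tau\bar U_0\|\le C|\tau|A_{1/2}$. Gronwall's lemma yields $\|D_\tau\bar u\|_{L^2(0,T;H^1(\Omega))}\le C|\tau|A_{1/2}$. Take traces, divide by $\tau$, and let $\tau\to0$ with $X=X_i$. This gives $\|\bar v\|_{\mathcal H^{3/2}}\le CA_{1/2}$.

For $0<s<\frac12$ we interpolate as in [13]. Given $\psi\in\mathcal H^{1/2}$, let $v_\psi$ be the boundary component of the solution with $\bar\theta_\Gamma$ replaced by $\psi$. By (a) and the case $s=\frac12$,

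$$\|\bar v-v_\psi\|_{\mathcal H^{1/2}}\le C\|\bar\theta_\Gamma-\psi\|_{\mathcal H^{-1/2}},\qquad\|v_\psi\|_{\mathcal H^{3/2}}\le C(A_s+\|\psi\|_{\mathcal H^{1/2}}).$$

Hence the $K$-functionals of real interpolation satisfy

$$K(\lambda,\bar v;\mathcal H^{1/2},\mathcal H^{3/2})\le CK(\lambda,\bar\theta_\Gamma;\mathcal H^{-1/2},\mathcal H^{1/2})+C\min\{\lambda,1\}A_s.$$

For $\lambda\ge1$ we used $\|\bar v\|_{\mathcal H^{1/2}}\le CA_s$. Multiply by $\lambda^{-s-1/2}$ and take norms in $L^2(d\lambda/\lambda)$. Since $(\mathcal H^r,\mathcal H^{r+1})_{s+1/2,2}=\mathcal H^{r+s+1/2}$, we obtain $\|\bar v\|_{\mathcal H^{1+s}}\le CA_s$.

**The error estimate in (b).** By interpolation,

$$\|e\|_{\mathcal H^{1-s}}\le C\|e\|_{\mathcal H^{1/2}}^{2s}\|e\|_{\mathcal H^1}^{1-2s}\le C\varepsilon^{2s-1}\mathcal E.$$

So the last term of (6.1) is at most

$$C(\varepsilon^2-\eta^2)\|\bar v\|_{\mathcal H^{1+s}}\|e\|_{\mathcal H^{1-s}}\le CA_s(\varepsilon-\eta)\varepsilon^{2s}\mathcal E.$$

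The middle term is at most $C\mathcal D\mathcal E$. Young's inequality finishes the proof.

**Part (c).** By (b) with $s=0$, $e$ is bounded in $\mathcal H^1$ and tends to zero in $\mathcal H^0$. Thus $\nabla_\Gamma e\rightharpoonup0$ in $L^2((0,T)\times\Gamma)$. The set $\{1_{(0,t)}\nabla_\Gamma\bar v:0\le t\le T\}$ is compact in this space, so the last supremum in (6.1) tends to zero. Hence $\mathcal E^2=o(\varepsilon^2)$.

**Part (d).** By (1.8), $E$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and $\sqrt t\,E'$ is bounded in $L^2(0,T;H)$. Apply the Aubin–Lions lemma on intervals $(t_0,T)$ and use the $L^\infty$ bound on $(0,t_0)$. This shows that the sequence $E$ is relatively compact in $L^2(0,T;H)$. So is the family of all $1_{(0,t)}E$. The middle term of (6.1) therefore tends to zero.

Eventually $\varepsilon=\eta$ or $\varepsilon>0$. The last term is then absent or at most $CA_0|\varepsilon^2-\eta^2|\varepsilon^{-1}\mathcal E=o(1)\mathcal E$. Hence $\mathcal E\to0$. ∎

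## 7. Proof of Theorem 4

**Part (a).** Let $\vartheta$ be the angle on the unit circle. For small $c_0\ge0$ set

$$v^*=\cos\vartheta+c_0\sum_{j\ge1}2^{-j(1+s')}\cos(2^j\vartheta)\in C^{1,s'}(\Gamma).$$

We first find $u^*\in C^{1,s'}(\overline\Omega)$ with trace $v^*$ such that

$$\operatorname{div}\nabla W(\nabla u^*)=0,\qquad|\nabla u^*-e_1|\le\tfrac12.$$

Write $\nabla W(e_1+p)=\nabla W(e_1)+D^2W(e_1)p+Q(p)$, where $Q$ is smooth near $0$, $Q(0)=0$ and $DQ(0)=0$. Given $w$, solve

$$\operatorname{div}\big(D^2W(e_1)\nabla\tilde w\big)=-\operatorname{div}Q(\nabla w),\qquad\tilde w|_\Gamma=v^*-\cos\vartheta.$$

Schauder theory [7, Theorems 8.33 and 8.34] bounds the $C^{1,s'}$ norm of the solution of this linear problem by the $C^{0,s'}$ norm of the field on the right and the $C^{1,s'}$ norm of the boundary values. So for small $c_0$ the map $w\mapsto\tilde w$ is a contraction of a small ball of $C^{1,s'}(\overline\Omega)$. Its fixed point gives $u^*=x_1+w$.

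Take $U_0=U^*=(u^*,v^*)$, $\theta=0$ and

$$\theta_\Gamma=\nabla W(\nabla u^*)\cdot n\in C^{0,s'}(\Gamma)\subset H^s(\Gamma).$$

Then $A_s<\infty$ and $U^0\equiv U^*$. Since $|\nabla u^*|\ge\frac12$, every $\sigma^\varepsilon\in\partial W(\nabla u^\varepsilon)$ satisfies

$$|\sigma^\varepsilon-\nabla W(\nabla u^*)|\le(\kappa^2+4\mu)|\nabla(u^\varepsilon-u^*)|.$$

Fix $\psi\in C_c^\infty(0,T)$ with integral one, and let $z=\operatorname{Re}(x_1+ix_2)^k$. Then $\|z\|_{H^1(\Omega)}\le Ck^{1/2}$ and $\|\Delta_\Gamma z\|_{H^{-1/2}(\Gamma)}\le Ck^{3/2}$. Test the difference of the equations for $U^\varepsilon$ and $U^0$ with $\psi z$, and integrate by parts in time. This gives

$$\varepsilon^2k^2\Big|\int_\Gamma v^*\cos k\vartheta\Big|\le C\big(k^{1/2}+\varepsilon^2k^{3/2}\big)\|U^\varepsilon-U^0\|_{\mathcal X}.$$

If $c_0=0$, the data are smooth, and $k=1$ gives the lower bound $c\varepsilon^2$. If $c_0>0$, choose $k=2^j\in[\varepsilon^{-2},2\varepsilon^{-2})$. The integral equals $\pi c_0k^{-1-s'}$, so

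$$\|U^\varepsilon-U^0\|_{\mathcal X}\ge ck^{-s'-1/2}\ge c'\varepsilon^{1+2s'}.$$

**Part (b).** Let $\Omega$ be a ball. Let $B$ be even, with $D(B)=[-1,1]$, of class $C^1$ on $(-1,1)$, and with

$$B'(r)=(1-r)^{-1}|\log(1-r)|^{-2}\qquad\text{near }r=1.$$

First take $B_\Gamma=0$, and consider $U_M$ from Section 5. It is radial by uniqueness. By (5.1), $v=1$ for large $M$.

Since $\operatorname{div}\sigma\in L^1(\Omega)$, the spherical means of the radial component of $\sigma$ are bounded near $\Gamma$. They differ from $\kappa^2$ times the radial derivative of $u$ by at most $\mu$. Hence $u\ge1-c\varrho$ near $\Gamma$ for some $c>0$, and so $\xi\ge B'(1-c\varrho)$ there. Thus $\xi\notin L^p(\Omega)$ for every $p>1$. Replacing $B_\Gamma$ by $I_{[-1,1]}$ leaves $\Phi_\varepsilon$ and $U_M$ unchanged, and (C) then holds.

**Part (c).** We may assume $\frac13<\alpha<\frac12$. Choose a sequence $1=y_0>y_1>\cdots$ decreasing rapidly to $0$, and let $M_j=y_j^{-\alpha}$. Let $B$ be even, with domain $[-1,1]$ and $B'=M_j$ on $(1-y_j,1-y_{j+1})$. Let $B_\Gamma=I_{[-1,1]}$. Then $|\beta^\circ(r)|\le(1-|r|)^{-\alpha}$.

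For large $j$ put

$$\ell_j=\kappa\sqrt{2y_j/M_j},\qquad u=1-y_j+y_j(1-\varrho/\ell_j)_+^2,\qquad v=1.$$

Take $\sigma=\mu Y+\kappa^2\nabla u$, $\xi=\beta^\circ(u)$ and $\zeta=m=0$. This is a strong representation with $F=(\xi-\operatorname{div}\sigma,\ \sigma\cdot n)$.

Since $y_j/\ell_j$ is bounded, $\sigma\cdot n=O(1)$ and $\operatorname{div}\sigma=M_j1_{\{\varrho<\ell_j\}}+O(1)$. On $\{\varrho\ge\ell_j\}$ we have $\xi=M_{j-1}$. On $\{\varrho<\ell_j\}$ we have $\xi=M_j$, except where $u>1-y_{j+1}$. The integral of $\xi^2$ over this exceptional set is at most $C'\ell_jy_j^{-1}y_{j+1}^{1-2\alpha}$, which is at most $1$ if $y_{j+1}$ is small enough. Hence $R\le C'M_{j-1}$.

On the other hand, every representation has $\xi\ge M_j$ on $\{\varrho<\ell_j\}$, so

$$\|\xi\|^2\ge cM_j^2\ell_j=c'y_j^{(1-3\alpha)/2}.$$

The exponent is negative. If $y_j$ decreases fast enough, then $\|\xi\|/R\to\infty$. ∎

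We leave open the endpoint $\alpha=1/3$ in (L), and the endpoint $s=2$ in Theorem 1(b) when $\mu>0$.
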